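\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cQ}{\overline{\mathbf{Q}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{{\rm d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\set}[1]{\left\{#1\right\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Slowdown on Galton--Watson trees]{Slowdown estimates for biased random walks on Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the probability that the $\lambda$-biased random walk on a leafless Galton--Watson tree falls behind its limiting speed, for every bias at which the decay is sub-exponential. When $\lambda$ equals the minimal offspring number, we find the exact quenched and annealed constants. For larger $\lambda$ we find the stretched exponents, and the quenched one differs from the annealed one.
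\end{abstract}

\maketitle

\section{Introduction}
\subsection{Setting and preliminaries}
Let $(\omega,\P)$ be a Galton--Watson tree with root $o$, whose offspring law $\{p_k\}$ has $p_0=0$ and mean $m\in(1,\infty)$. For a vertex $x$ we write $|x|$ for its generation, $x^-$ for its parent, $k_x$ for the number of its children and $\omega_x$ for the subtree rooted at $x$. Given $\omega$ and $\lambda>0$, the $\lambda$-biased random walk $(\{X_n\}_{n\ge0},P^\omega)$ starts at $o$ and moves from $x\ne o$
\begin{equation}\label{transition}
\text{to $x^-$ with probability }\frac{\lambda}{\lambda+k_x},\quad
\text{to each child with probability }\frac{1}{\lambda+k_x}.
\end{equation}
From $o$ it moves to a uniformly chosen child. The annealed law is $\bP=\P\otimes P^\omega$, and square brackets after a measure denote expectation. For $\lambda<m$, Lyons, Pemantle and Peres~\cite{LPP96} proved that
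\begin{equation}\label{LLN}
\lim_{n\to\infty}|X_n|/n=v>0\qquad\bP\text{-almost surely},
\end{equation}
with $v$ deterministic. Our subject is the \emph{slowdown} event $\{|X_n|\le bn\}$, where $b\in(0,v)$. Put
\[
d=\min\{k\colon p_k>0\},\qquad D=\sup\{k\colon p_k>0\}\le\infty .
\]
Dembo, Gantert, Peres and Zeitouni~\cite{DGPZ02} showed that slowdown is exponentially unlikely precisely when $\lambda<d$. We determine the rate of decay in the remaining cases:
\begin{itemize}
\item[(A)] $\lambda=d=1$, the simple random walk;
\item[(B)] $2\le d=\lambda<m$;
\item[(C)] $d<\lambda<m$.
\end{itemize}
One refinement in case (C) uses the following condition, which allows bounded offspring numbers as well as geometric and Poisson tails:
\begin{itemize}
\item[(R)] either $D<\infty$, or $p_k\ge k^{-Ck}$ for some $C$ and all large $k$.
\end{itemize}

We recall two standard tools. Let $\omega^+$ be $\omega$ with a parent $o^-$ added to the root, $|o^-|=-1$. Let $Q^\omega$ be the law of the walk on $\omega^+$ started at $o$, where \eqref{transition} now applies at $o$ as well. Write $H$ for the hitting time of $o^-$, and set $\bQ=\P\otimes Q^\omega$ and $\cQ=\bQ(\,\cdot\mid H=\infty)$. The regeneration times $0<\tau_1<\tau_2<\cdots$ are the times $n$ such that the edge $\{X_{n-1},X_n\}$ is crossed exactly once. The first tool is their renewal property; see~\cite[Section~3]{LPP96}.

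\begin{lemma}\label{renewal}
Let $\lambda<m$. Under $\bP$ and under $\cQ$, all $\tau_j$ are finite. The subtree at $X_{\tau_j}$ together with the walk after $\tau_j$ has law $\cQ$ and is independent of the path up to $\tau_j$. Moreover, $\cQ[\tau_1]<\infty$ and $v=\cQ[|X_{\tau_1}|]/\cQ[\tau_1]$.
\end{lemma}

The second tool is reversibility. In $\omega$ or in $\omega^+$, give the edge $\{x^-,x\}$ conductance $\lambda^{-|x|}$, and let $\mu(x)$ be the total conductance at $x$. For a finite set $A$, let $T_A$ be the exit time and $P_A$ the transition matrix restricted to $A$. Define
\[
\cE(u)=\sum_{\{x^-,x\}}\lambda^{-|x|}(u(x)-u(x^-))^2,\qquad
\Lambda(A)=\min_{u\ne0,\ u|_{A^c}=0}\frac{\cE(u)}{\sum_x\mu(x)u(x)^2}.
\]
The number $1-\Lambda(A)$ is the Perron eigenvalue of $P_A$ and its norm on $\ell^2(A,\mu)$. Writing $P_x$ and $E_x$ for the walk started at $x$ in the tree at hand, we thus have
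\begin{equation}\label{spectral}
\begin{split}
\max_{x\in A}P_x(T_A>n)&\ge(1-\Lambda(A))^n,\\
P_x(T_A>n)&\le(\mu(A)/\mu(x))^{1/2}e^{-\Lambda(A)n}.
\end{split}
\end{equation}

\subsection{Results}
We write $f(n)\asymp g(n)$ if $f(n)/g(n)$ lies between two deterministic positive constants for all large $n$. The quenched rate in case (C) is the following.

\begin{definition}
In case (C), let
\begin{equation}\label{alpha}
\alpha=\frac{\log D}{\log(D/\lambda)}+\frac{\log d}{\log(\lambda/d)},\qquad
\gamma=\frac{\alpha}{1+\alpha},
\end{equation}
where the first fraction is read as $1$ if $D=\infty$, and let
\[
\phi(n)=\begin{cases}n^\gamma,&d\ge2,\\ n^\gamma(\log n)^{1-\gamma},&d=1.\end{cases}
\]
\end{definition}

\begin{theorem}\label{quenched}
Let $b\in(0,v)$. The following hold $\P$-almost surely. In case {\upshape(A)},
\begin{equation}
\lim_{n\to\infty}n^{-1/3}\log P^\omega(|X_n|\le bn)
=-\frac32\,|\pi\log p_1|^{2/3}\Big(1-\frac bv\Big)^{1/3}.
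\end{equation}
In case {\upshape(B)},
\begin{equation}\label{qB}
\lim_{n\to\infty}\frac{(\log n)^2}{n}\log P^\omega(|X_n|\le bn)
=-\frac{(\pi\log d)^2}{8}\Big(1-\frac bv\Big).
\end{equation}
In case {\upshape(C)}, $-\log P^\omega(|X_n|\le bn)=n^{\gamma+o(1)}$, and under {\upshape(R)},
\begin{equation}
-\log P^\omega(|X_n|\le bn)\asymp\phi(n).
\end{equation}
\end{theorem}

Under the annealed law a trap can be placed at the root, which reflects the walk. This changes the constant in (A) and the order in (C).

\begin{theorem}\label{annealed}
Let $b\in(0,v)$. In case {\upshape(A)},
\begin{equation}
\lim_{n\to\infty}n^{-1/3}\log\bP(|X_n|\le bn)
=-\frac32\,\Big|\frac\pi2\log p_1\Big|^{2/3}\Big(1-\frac bv\Big)^{1/3}.
\end{equation}
In case {\upshape(B)}, \eqref{qB} holds with $\bP$ in place of $P^\omega$. In case {\upshape(C)},
\begin{align}
-\log\bP(|X_n|\le bn)&\asymp n^{\log d/\log\lambda}&&\text{if }d\ge2,\label{aC}\\
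\bP(|X_n|\le bn)&=n^{\log p_1/\log\lambda+o(1)}&&\text{if }d=1.\label{aP}
\end{align}
\end{theorem}

\begin{remark}
The exponent $\gamma$ depends on the largest offspring number, and it is always strictly greater than $\log d/\log\lambda$. For example, if $p_2=p_8=1/2$ and $\lambda=4$, the quenched exponent is $4/5$ and the annealed one is $1/2$. We do not identify constants in the stretched exponential estimates of case (C), and we do not claim that the corresponding limits exist.
\end{remark}

\subsection{Related works}
The main theorem of~\cite{DGPZ02} is a large deviation principle for $|X_n|/n$ whose quenched and annealed rate functions agree. For $\lambda\ge d$ that function vanishes on $[0,v]$, and~\cite{DGPZ02} began the study of the true decay. It gives the orders $n^{1/3}$ and $n/(\log n)^2$ at $\lambda=d$, and stretched exponential or polynomial bounds for $\lambda>d$. To our knowledge, the existence and values of the limits in (A) and (B), and matching stretched exponents in (C), have been open since then. The polynomial estimate \eqref{aP} is included to complete the picture, with no claim of novelty.

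Aid\'ekon~\cite{Aid10} extended the large deviation principle to random transition probabilities and found the exponent in a polynomial regime. For the simple random walk, Piau~\cite{Pia98} obtained the order $n^{1/3}$ for the tail of $\tau_1$ on leafless trees. The same order for the return probability on trees with leaves was proved in~\cite{MS25} for bounded offspring numbers, and in~\cite{HMT26} for all offspring laws of finite mean. These works do not identify constants. On $\Z$, limits of the same form as in (A) and (B) are due to Pisztora, Povel and Zeitouni~\cite{PPZ99} and to Pisztora and Povel~\cite{PP99}.

Our upper bounds build on the method of Dembo, Fukushima and Kubota~\cite{DFK18} for one-dimensional walks with holding times. They take an exponential moment of the travel time at a rate set by the deepest trap, factor it over successive hitting times, and bound each factor by the Feynman--Kac formula. What remains is a sum of Green functions. On a tree there is no prescribed order in which sites are hit, so we factor over the times at which the walk discovers a new vertex. (Such times were used by Barnes and Feige~\cite{BF96} to bound expected exploration times.) This avoids a union bound over the possible ranges of the walk, whose cost would be of the same order as the answer and would destroy the constants in (A) and (B).

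\subsection{Outline}
Section~\ref{S:LB} proves the lower bounds with spherically symmetric traps. Section~\ref{S:prelim} reduces the upper bounds to the probability that the range is small, and proves the eigenvalue and Green function estimates. Among these, the Faber--Krahn inequality of Lemma~\ref{FKC} is the source of the exponent $\gamma$. Section~\ref{S:good} bounds, uniformly in the tree, the probability that the range is small and contains no deep trap. Section~\ref{S:UB} averages over the tree. The appendix shows that the number of vertices in a regeneration block has an exponential tail.

Constants $c,C\in(0,\infty)$ may change from line to line. They may depend on $\lambda$, the offspring law and fixed parameters such as $b$ and $\delta$, but not on $\omega$ or $n$.

\section{Lower bounds}\label{S:LB}
Let
\[
w(t)=\bQ\big(0\le|X_i|\le\sqrt t\text{ for all }i\le t\big).
\]
The walk enters a distant generation at a very uncertain place, so it meets a trap there with nearly the annealed probability. This idea comes from~\cite{DGPZ02}, and we use it in the following form.

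\begin{lemma}\label{transfer}
Assume $1\le\lambda<m$ and $w(t)=e^{-o(t)}$. Let $0<\delta<b/v$ and $t=\lceil(1-b/v+\delta)n\rceil$. Then $\P$-almost surely, $P^\omega(|X_n|\le bn)\ge w(t)/2$ for all large $n$.
\end{lemma}

\begin{proof}
Let $h=\lfloor bn-\sqrt n\rfloor$, let $H_h$ be the hitting time of generation $h$, and set $\nu(x)=P^\omega(X_{H_h}=x)$. Let $G$ be the Green function of $\omega$ and $\rho(y)=Q^{\omega_y}(H<\infty)$. We bound $\nu(x)$ by the mean number of steps from $x^-$ to $x$. By reversibility,
\[
\nu(x)\le\lambda^{-|x|}\frac{G(x^-,o)}{\mu(o)}\le\frac{G(o,o)}{\mu(o)}\prod_y\rho(y),
\]
where $y$ runs over the strict ancestors of $x$ other than $o$. For $x=X_{H_h}$, these include all $X_{\tau_j}$ with $\tau_j<h$. By Lemma~\ref{renewal}, the number of such $j$ grows linearly in $h$, and $\{1-\rho(X_{\tau_j})\}_{j\ge1}$ is stationary and strictly positive. The ergodic theorem shows that $\nu(X_{H_h})$ decays exponentially, $\bP$-almost surely. Also $H_h/n\to b/v$ by \eqref{LLN}. Hence the weights
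\[
\nu'(x)=P^\omega(X_{H_h}=x,\ H_h\ge n-t)\,1_{\{\nu(x)\le w(t)/n^2\}}
\]
have total mass tending to one, $\P$-almost surely.

Let $w_x$ be the $Q^{\omega_x}$-probability of the event defining $w(t)$. The strong Markov property gives $P^\omega(|X_n|\le bn)\ge\sum_{|x|=h}\nu'(x)w_x$. Condition on the tree up to generation $h$. This fixes $\nu'$, and the $w_x$ are i.i.d.\ in $[0,1]$ with mean $w(t)$. The sum therefore has conditional variance at most $w(t)^2/n^2$. Chebyshev's inequality and the Borel--Cantelli lemma finish the proof.
\end{proof}

Throughout the paper we write $V_k=1+d+\dots+d^k$, and in case (C),
\[
W(M)=\begin{cases}M^\alpha,&d\ge2,\\ M^\alpha\log M,&d=1.\end{cases}
\]
Note that
\begin{equation}\label{balance}
W(n/\phi(n))\asymp\phi(n).
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{quenched}]
By Lemma~\ref{transfer}, in which $\delta$ is arbitrarily small, it suffices to bound $w(t)$ from below.

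In case (A), require that the vertices in generations $0,\dots,k-1$ have one child. The principal eigenfunction of an interval gives
\[
w(t)\ge p_1^k\sin\Big(\frac{\pi}{k+1}\Big)\cos^t\Big(\frac{\pi}{k+1}\Big)
=\exp\set{-\Big(\frac32|\pi\log p_1|^{2/3}+o(1)\Big)t^{1/3}}
\]
for $k=\lceil(\pi^2t/|\log p_1|)^{1/3}\rceil$.

In the other cases, take $D'>\lambda$ with $p_{D'}>0$, and positive integers $J,k=O(\log t)$. Require that all vertices in the first $J$ generations have $D'$ children, and that all vertices in the next $k$ generations have $d$ children. Let $A$ consist of these $J+k$ generations. For fixed $D'$, the requirement has probability at least $\exp\{-C(D')^JV_k\}$. Until $T_A$, the process $|X_i|$ is then a birth and death chain, whose conductances $C_i$ between $i-1$ and $i$ are
\[
C_i=(D'/\lambda)^i\quad(0\le i\le J),\qquad C_{J+i}=C_J(d/\lambda)^i\quad(0\le i\le k).
\]
It goes straight to any given generation of $A$ with probability at least $(1+\lambda)^{-J-k}$. So \eqref{spectral} yields
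\begin{equation}\label{trap}
w(t)\ge t^{-C}\exp\{-C(D')^JV_k\}(1-\Lambda(A))^t .
\end{equation}

In case (B), take $k=\lfloor(1-\delta)\log_dt\rfloor$ and $J=\lceil\sqrt k\rceil$, so that $(D')^JV_k=t^{1-\delta+o(1)}$. Use the test function equal to $1$ in generations $0,\dots,J$ and to $\cos(\pi i/2k)$ in generation $J+i$, $i\le k$. Since $C_J/k\to\infty$, it gives
\[
\Lambda(A)\le(1+o(1))\frac{1+C_J\pi^2/(8k)}{C_Jk}=(1+o(1))\frac{\pi^2}{8k^2}.
\]
Inserting this in \eqref{trap} and letting $\delta\downarrow0$ gives the required constant.

In case (C) with $D<\infty$, take $D'=D$ and $M=t/\phi(t)$. Let $J$ and $k$ be the least integers with $(D'/\lambda)^J\ge M$ and $(\lambda/d)^k\ge M$. Then $(D')^JV_k\le CW(M)$, and the test function $1_A$ gives
\[
\Lambda(A)\le(C_0+C_{J+k})/C_J\le2/M.
\]
By \eqref{balance} and \eqref{trap}, $w(t)\ge e^{-C\phi(t)}$. If $D=\infty$, the same argument applies to each finite $D'$ in the support, with $D'$ replacing $D$ in \eqref{alpha}. Letting $D'\to\infty$ gives $w(t)\ge\exp\{-t^{\gamma+o(1)}\}$. If (R) holds as well, take $D'=\lceil\lambda M\rceil$ and $J=1$. The trap then has probability at least $\exp\{-CM\log M-CMV_k\}\ge e^{-CW(M)}$, and again $w(t)\ge e^{-C\phi(t)}$.
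\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{annealed}]
Case (B) follows from the quenched lower bound by Fatou's lemma. In the other cases, require that all vertices in generations $0,\dots,k-1$ have $d$ children, and let $A$ consist of these generations.

In case (A), take $t$ as in Lemma~\ref{transfer} and $k=\lceil(\pi^2t/(4|\log p_1|))^{1/3}\rceil$. The probability that the requirement holds and $T_A>t$ is at least
\[
p_1^k\cos^t\Big(\frac{\pi}{2k}\Big)
=\exp\set{-\Big(\frac32\Big|\frac\pi2\log p_1\Big|^{2/3}+o(1)\Big)t^{1/3}}.
\]
Given this event, let $y$ be the vertex in generation $k$. The steps along edges of $\omega_y$ form a walk of law $\bP$, and at most $(b/v-\delta)n$ of them are made by time $n$. By \eqref{LLN}, $|X_n|\le bn$ with conditional probability tending to one. Now let $\delta\downarrow0$.

In case (C), take $k=\lceil\log_\lambda n\rceil+1$. The test function $1_A$ gives $\Lambda(A)\le(d/\lambda)^{k-1}\le d^{k-1}/n$. The walk visits every generation of $A$ before leaving, so the maximum in \eqref{spectral} is attained at $o$. Thus
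\[
\bP(|X_n|\le bn)\ge p_d^{V_{k-1}}(1-d^{k-1}/n)^n,
\]
which gives the lower bounds on the probabilities in \eqref{aC} and \eqref{aP}.
\end{proof}

\section{Preliminaries for upper bounds}\label{S:prelim}
\subsection{Reduction to an estimate for the range}
Let $\cR_n=\{X_0,\dots,X_n\}$. The next lemma is proved in the appendix.

\begin{lemma}\label{range}
If $1\le\lambda<m$, there is $a>0$ such that
\[
\bQ\big[e^{a|\cR_{H-1}|};H<\infty\big]<1,\qquad
\bP\big[e^{a|\cR_{\tau_1}|}\big]+\cQ\big[e^{a|\cR_{\tau_1}|}\big]<\infty .
\]
\end{lemma}

Let $\psi\colon[1,\infty)\to(0,\infty)$ be increasing and regularly varying with positive index, with $\psi(s)/s$ decreasing to zero. Each rate in our theorems, apart from \eqref{aP}, has these properties after a change on a bounded interval.

\begin{lemma}\label{reduction}
Let $\chi>0$ and $N=N(n)\ge\chi\psi(n)/a$. Suppose that
\begin{equation}\label{hypQ}
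\bQ(H>n,\ |\cR_n|\le N)\le e^{-(\chi-o(1))\psi(n)}.
\end{equation}
Then, $\P$-almost surely,
\begin{equation}\label{concl}
P^\omega(|X_n|\le bn)\le\exp\{-(\chi-o(1))\psi((1-b/v)n)\},
\end{equation}
and for each small $\delta>0$ and all large $n$,
\begin{equation}\label{concl2}
\bP(|X_n|\le bn)\le\bP(\tau_1>\delta n)+e^{-c\psi(n)}.
\end{equation}
If we assume instead that
\begin{equation}\label{hypP}
\bP(|\cR_n|\le N)\le e^{-(\chi-o(1))\psi(n)},
\end{equation}
then \eqref{hypQ} holds, and \eqref{concl} also holds with $\bP$ in place of $P^\omega$.
\end{lemma}

\begin{proof}
By Lemma~\ref{range} and \eqref{hypQ}, both $\cQ(\tau_1>n)$ and $\bQ(n<H<\infty)$ are at most $e^{-(\chi-o(1))\psi(n)}$. Fix a small $\delta>0$ and put
\[
t=(1-b/v)n,\qquad\beta=(\chi-\delta)\psi(t)/t,\qquad
J=\lfloor(b/v+\delta)n/\cQ[\tau_1]\rfloor .
\]
We truncate as in~\cite{Nag69} and~\cite[Appendix]{DFK18}. Let $\xi\in\{1,2,\dots,\infty\}$ be any random variable with $P(s<\xi<\infty)\le e^{-(\chi-o(1))\psi(s)}$. On $\{\xi\le t\}$ we have $\beta\xi\le(\chi-\delta)\psi(\xi)$. Since $e^z\le1+z+z^2e^z$ for $z\ge0$,
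\begin{equation}\label{linear}
E[e^{\beta\xi};\xi\le t]\le P(\xi<\infty)+\beta E[\xi;\xi<\infty]+O(\beta^2).
\end{equation}
Let $\cG$ be the event that $|X_{\tau_J}|>bn$ and $\tau_j-\tau_{j-1}\le t$ for all $j\le J$, where $\tau_0=0$. Under $\cQ$, the variable $|X_{\tau_J}|$ is a sum of $J$ positive i.i.d.\ terms, with total mean $(b+v\delta+o(1))n$. So $\cQ(|X_{\tau_J}|\le bn)\le e^{-cn}$. A union bound and \eqref{linear} now give, for large $n$,
\begin{equation}\label{blocks}
\cQ(\cG^c)\le e^{-(\chi-o(1))\psi(t)},\qquad
e^{-\beta n}\,\cQ[e^{\beta\tau_J};\cG]\le e^{-\beta(t-2\delta n)}.
\end{equation}

Under $\bP$, if the walk after $\tau_1$ belongs to $\cG$, then slowdown forces $\tau_{J+1}>n$. Hence for every $s$,
\[
\bP(|X_n|\le bn)\le\bP(\tau_1>s)+\cQ(\cG^c)+\bP[e^{\beta\tau_1};\tau_1\le s]\,e^{-\beta(t-2\delta n)} .
\]
Taking $s=\delta n$ proves \eqref{concl2}. A finite path in $\omega$ is at least as likely under $P^\omega$ as under $Q^\omega$, so \eqref{hypP} implies \eqref{hypQ}. With Lemma~\ref{range}, it also allows us to apply \eqref{linear} to $\tau_1$ under $\bP$. Taking $s=t$ and then $\delta\downarrow0$ proves the last assertion.

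For \eqref{concl}, let $\xi$ be the first return time to $o$. We have $\bP(s<\xi<\infty)=\bQ(s-1<H<\infty)$. By Markov's inequality and the Borel--Cantelli lemma, $\xi$ satisfies the hypothesis of \eqref{linear} under $P^\omega$ for almost every $\omega$. By transience, there is then $\rho=\rho(\omega)<1$ which bounds both $P^\omega(\xi<\infty)$ and, for large $n$, $P^\omega[e^{\beta\xi};\xi\le t]$. Split the walk into its finite excursions from $o$ and its final part. This gives
\begin{multline*}
(1-\rho)P^\omega(|X_n|\le bn)\le P^\omega(t<\xi<\infty)\\
+\frac1{k_o}\sum_{|y|=1}Q^{\omega_y}\big[1_{\cG^c}+e^{\beta(\tau_J+1-n)}1_{\cG};\ H=\infty\big].
\end{multline*}
Almost surely, the right side is eventually at most $n^2$ times its $\P$-mean. Apply \eqref{blocks} and let $\delta\downarrow0$ along a sequence.
\end{proof}

\subsection{Eigenvalue estimates}
From here to the end of Section~\ref{S:good}, $\omega$ is an arbitrary locally finite tree with offspring numbers in $[d,D]$.

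Given an integer $r\ge1$, call $x\in\omega$ \emph{deep} if $|x|\ge r$ and each of its $r$ nearest strict ancestors has exactly one child. Let $L(A)$ be the number of deep vertices in $A$. The next proof uses rearrangement on a metric graph, as in~\cite{Fri05}.

\begin{lemma}\label{FKA}
Assume {\upshape(A)}. Put $j=1$ for the walk on $\omega$ and $j=2$ for the walk on $\omega^+$. For $\delta\in(0,1)$ there is $C_\delta\ge1$ such that, for all $r$ and all finite $A\subset\omega$,
\[
\Lambda(A)\ge\frac{\pi^2j^2}{8\,((1+\delta)L(A)+C_\delta r)^2}.
\]
\end{lemma}

\begin{proof}
Write $L=L(A)$. Let $S\subset A$ be nonempty, with edge boundary $\partial S$. There are no leaves, so $|\partial S|\ge j$. Split $S$ into maximal descending chains in which every vertex but the last has exactly one child. Each chain contains at most $r$ vertices which are not deep. It ends at a vertex having several children, or at a vertex whose only child is outside $S$. The number of edges from $S$ to children outside $S$ exceeds $\sum_{x\in S}(k_x-1)$. So there are at most $2|\partial S|$ chains, and the number of edges touching $S$ is at most
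\begin{equation}\label{edges}
|S|+|\partial S|\le L+3r|\partial S|.
\end{equation}

Let $u\ge0$ attain $\Lambda(A)$, with $\cE(u)=1$. Extend $u$ linearly along the edges, each of length one. Let $\ell(z)$ be the length of $\{u>z\}$, and let $u^*$ be the decreasing rearrangement of $u$ on $[0,\infty)$. It is continuous, piecewise linear and of compact support. Let $S_z$ be the set of vertices with $u>z$. For almost every $z\in(0,\max u)$ we have $|\ell'(z)|=\sum_{e\in\partial S_z}|\nabla_eu|^{-1}$. By the Cauchy--Schwarz inequality and \eqref{edges},
\begin{equation}\label{rearr}
\begin{split}
1=\int\sum_{e\in\partial S_z}|\nabla_eu|\,\dd z
&\ge\int_0^{\max u}\frac{|\partial S_z|^2}{|\ell'(z)|}\,\dd z\\
&\ge\int_0^\infty\Big(j\vee\frac{s-L}{3r}\Big)^2(u^*)'(s)^2\,\dd s .
\end{split}
\end{equation}
Put $s_0=(1+\delta)L+r$. Combining \eqref{rearr} with the inequalities of Wirtinger, Cauchy--Schwarz and Hardy, respectively, gives
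\[
\|u^*-u^*(s_0)\|_{L^2[0,s_0]}\le\frac{2s_0}{\pi j},\quad
u^*(s_0)\le\frac{3r}{\sqrt{s_0-L}},\quad
\|u^*\|_{L^2[L,\infty)}\le6r .
\]
Since $s_0/(s_0-L)\le2/\delta$, we get $\|u^*\|_2\le2s_0/(\pi j)+Cr$. Finally, integration along each edge shows that $\sum_x\mu(x)u(x)^2=2\|u^*\|_2^2+\cE(u)/3$.
\end{proof}

\begin{lemma}\label{FKC}
Assume {\upshape(C)} and let $A\subset\omega$ be finite.
\begin{enumerate}
\item For the walk on $\omega^+$, if $M\ge2$ and $|A|\le W(M)$, then $\Lambda(A)\ge c/M$.
\item For the walk on $\omega$, if $d\ge2$, then $\Lambda(A)\ge c|A|^{-\log(\lambda/d)/\log d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ vanish off $A$. Put $g(x)=|u(x)-u(x^-)|$, with $g(o)=0$ in the setting of (2). In this proof $\|f\|^2=\sum_{x\in\omega}\lambda^{-|x|}f(x)^2$, so that $\cE(u)=\|g\|^2$. Summing over edges, we find
\begin{equation}\label{norms}
\sum_x\mu(x)u(x)^2\le3\|u\|^2+2\cE(u).
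\end{equation}
It thus suffices to bound $\|u\|$.

Select $d$ children of each vertex, and let $Rf(x)$ be the average of $f$ over the selected children of $x$. By Jensen's inequality, $\|Rf\|^2\le(\lambda/d)\|f\|^2$. Fix $k\ge1$. From each vertex there are $d^k$ descending paths of $k$ steps through selected children. Let $B$ be the set of $x\in A$ for which at least half of these paths lie in $A$.

If $x\in A\setminus B$, at least half of the paths meet a zero of $u$. Hence $|u(x)|\le2\sum_{i=1}^kR^ig(x)$, and
\begin{equation}\label{down}
\|u1_{A\setminus B}\|\le C(\lambda/d)^{k/2}\|g\|.
\end{equation}
If $x\in B$, then $|A\cap\omega_x|\ge V_k/2$. So each generation contains at most $N'=2|A|/V_k$ vertices of $B$. For (2), take the least $k$ with $d^k>2|A|$. Then $B$ is empty, and \eqref{down} gives the claim.

For (1), take the least $k$ with $(\lambda/d)^k\ge M$. Then \eqref{down} is at most $C\sqrt M\|g\|$, and $N'\le CM^{\log D/\log(D/\lambda)}$. On $B$ we use the path to $o^-$: if $x^{(i)}$ is the $i$-th ancestor of $x$, then $|u(x)|\le\sum_{i=0}^{|x|}g(x^{(i)})$. A given vertex equals $x^{(i)}$ for at most $D^i\wedge N'$ vertices $x\in B$. By Minkowski's inequality,
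\[
\|u1_B\|\le\|g\|\sum_{i\ge0}\big(\lambda^{-i}(D^i\wedge N')\big)^{1/2}.
\]
If $D=\infty$, then $N'\le CM$ and the series is at most $C\sqrt M$. Otherwise, let $J$ be the least integer with $(D/\lambda)^J\ge M$, so that $N'\le CD^J$. Use $D^i$ for $i\le J$ and $N'$ for $i>J$. Both parts are geometric sums bounded by $C(D/\lambda)^{J/2}\le C\sqrt M$.
\end{proof}

\subsection{Green function estimates}
For finite $A$, $x,y\in A$ and $\beta>0$, define
\[
G_A(x,y)=\sum_{i\ge0}P_x(X_i=y,\ i<T_A),\qquad F_A(x)=E_x[e^{\beta T_A}].
\]
Since $e^{\beta T_A}-1=(1-e^{-\beta})\sum_{i<T_A}e^{\beta(T_A-i)}$, the Markov property gives the Feynman--Kac formula
\begin{equation}\label{FK}
F_A(x)=1+(1-e^{-\beta})\sum_{y\in A}G_A(x,y)F_A(y).
\end{equation}

\begin{lemma}\label{GA}
Assume {\upshape(A)}. In $\omega$ or in $\omega^+$, if $\delta\in(0,1)$ and $\beta\le(1-\delta)\Lambda(A)$, then
\[
\log F_A(x)\le7\delta^{-1}\beta\,|A|\dist(x,A^c),\qquad x\in A .
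\]
\end{lemma}

\begin{proof}
Degrees may be unbounded, so we use a version of \eqref{FK} which omits the last step. Put $g=P_A1$ and $u=e^{-\beta}F_A-1\ge0$, which is finite by \eqref{spectral}. Conditioning on the first step gives $g+u=e^\beta P_A(1+u)$, that is,
\begin{equation}\label{FK2}
(I-P_A)u=(1-e^{-\beta})(g+u).
\end{equation}
In $\ell^2(A,\mu)$ this implies $\Lambda(A)\|u\|\le\beta(\|g\|+\|u\|)$, so $\|u\|\le(\delta^{-1}-1)\|g\|$. Next, $\langle g,1\rangle$ is twice the number of edges inside $A$, so $\|g\|^2\le\langle g,1\rangle\le2|A|$. As $\beta\le1$,
\[
\langle1,g+u\rangle=e^\beta\langle g,1+u\rangle\le6|A|/\delta .
\]
By reversibility, $G_A(x,y)/\mu(y)\le G_A(x,x)/\mu(x)$. The last quantity is the effective resistance from $x$ to $A^c$, which is at most $\dist(x,A^c)$. Applying $G_A$ to \eqref{FK2} now gives $u(x)\le6\delta^{-1}\beta|A|\dist(x,A^c)$. To conclude, use $\log F_A\le\beta+u$.
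\end{proof}

\begin{lemma}\label{GB}
Assume {\upshape(B)}, fix $\delta\in(0,1)$, and put
\[
h=\lceil(1+\delta)\log_dn\rceil,\qquad\beta=(1-\delta)\frac{\pi^2}{8h^2}.
\]
For all large $n$, all $\omega$ and all $A\subset\omega$ with $|A|\le n$, the walk on $\omega$ satisfies
\[
\sum_{x\in A}\log F_A(x)\le C\beta h^{3/2}|A| .
\]
\end{lemma}

\begin{proof}
By \eqref{FK}, it suffices to show that
\begin{equation}\label{two}
\max_{x\in A}F_A(x)\le C,\qquad\sum_{x,y\in A}G_A(x,y)\le Ch^{3/2}|A| .
\end{equation}
Fix an integer $K$ with $2e^{-\delta\pi^2K/8}\le1/2$, and put $t_0=Kh^2$. For an integer $s\ge1$, let $q_s(x)$ be the probability that one of the first $t_0$ steps of the walk from $x$ goes from $y^-$ to $y$, for some $y\in A$ with $|y|=|x|+s$. Reversibility and $\mu(x)\ge d^{-|x|}$ give, for such $y$,
\[
P_x(X_i=y^-,X_{i+1}=y)=\frac{d^{-|y|}}{\mu(x)}P_{y^-}(X_i=x)\le d^{-s}P_{y^-}(X_i=x).
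\]
Summing over $x$, $y$ and $i$, we obtain
\begin{equation}\label{transport}
\sum_xq_s(x)\le d^{-s}t_0|A| .
\end{equation}

Each step increases $|X_i|$ with probability at least $1/2$. So we may couple $X$ with a simple random walk $S$ on $\Z$, $S_0=0$, such that $|X_l|-|X_i|\ge S_l-S_i$ for all $i\le l$. If $T_A>t_0$ and $S_l-S_i\ge h$ for some $i\le l\le t_0$, then the walk after time $i$ realizes the event defining $q_h(X_i)$. By \eqref{transport},
\[
P_x(T_A>t_0)\le P\Big(\max_{i\le l\le t_0}(S_l-S_i)<h\Big)+t_0^2n^{-\delta}.
\]
By the theorems of Donsker and L\'evy, the first term tends to the probability that a Brownian motion stays in $(-1,1)$ up to time $K$. This is at most $\frac4\pi e^{-\pi^2K/8}$. Thus for large $n$,
\begin{equation}\label{half}
e^{\beta t_0}\max_xP_x(T_A>t_0)\le1/2 .
\end{equation}
The Markov property then gives $F_A\le2e^{\beta t_0}$, the first bound in \eqref{two}.

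For the second, take $s=\lceil\sqrt h\rceil$. For $i<t_0$, the coupling and the reflection principle give
\[
P_x(T_A>i)\le P\Big(\max_{l\le i}S_l<s\Big)+q_s(x)\le\frac{Cs}{\sqrt{i+1}}+q_s(x).
\]
By \eqref{half}, $\sum_yG_A(x,y)=E_x[T_A]\le2\sum_{i<t_0}P_x(T_A>i)$. Summing over $x\in A$ and using \eqref{transport} yields the bound $C(sh+d^{-s}t_0^2)|A|\le Ch^{3/2}|A|$.
\end{proof}

\section{Upper bound on a good event}\label{S:good}
Let $\sigma_k$ be the time at which the walk first visits its $k$-th distinct vertex $x_k$, so that $\sigma_1=0$. Put $A_k=\{x_1,\dots,x_k\}$. Let $\cA$ be a family of sets of size at most $N$, closed under taking subsets, such that $F_A$ is finite for each $A\in\cA$. The good event is $\{\cR_n\in\cA\}$.

Let $\kappa$ be the largest $k\ge0$ with $A_k\in\cA$. The event $\{k\le\kappa\}$ is known at time $\sigma_k$, and $\sigma_{k+1}-\sigma_k$ is the time then needed to leave $A_k$. By the strong Markov property,
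\[
E_o\bigg[\prod_{k=1}^{\kappa}\frac{e^{\beta(\sigma_{k+1}-\sigma_k)}}{F_{A_k}(x_k)}\bigg]=1 .
\]
On the good event, $\sigma_{\kappa+1}>n$. Therefore
\begin{equation}\label{key}
P_o(\cR_n\in\cA)\le\exp\set{-\beta n+\sup\sum_{k=1}^\kappa\log F_{A_k}(x_k)},
\end{equation}
where the supremum is over all possible sequences of discoveries. This takes the place of the factorization over sites in~\cite[Section~4]{DFK18}.

\begin{lemma}\label{goodA}
Assume {\upshape(A)} and fix $\delta\in(0,1/2)$. For all large $n$, all $\omega$ and all $\Lambda_0>0$, the walks on $\omega$ and on $\omega^+$ satisfy
\[
P_o\big(|\cR_n|\le n^{2/5},\ \Lambda(\cR_n)\ge\Lambda_0\big)\le e^{-(1-2\delta)\Lambda_0n}.
\]
\end{lemma}

\begin{proof}
Take $N=n^{2/5}$, $\beta=(1-\delta)\Lambda_0$ and $\cA=\{A\colon|A|\le N,\ \Lambda(A)\ge\Lambda_0\}$, with $\Lambda(\emptyset)=\infty$. Put $d_k=\dist(x_k,A_k^c)$. We bound $\sum_kd_k$ by a packing argument familiar from the nearest neighbor rule for the traveling salesman~\cite{RSL77}. We have $d_k\le\dist(x_k,x_l)$ for $k<l\le\kappa+1$. So for each $s\ge1$, the points $x_k$ with $k\le\kappa$ and $d_k\ge s$, together with $x_{\kappa+1}$, are at mutual distances at least $s$. The subtree $A_{\kappa+1}$ has a closed tour of length $2\kappa$, so there are at most $2N/s$ such $k$. Summing over $s\le N$ gives $\sum_{k\le\kappa}d_k\le2N(1+\log N)$. By Lemma~\ref{GA}, the supremum in \eqref{key} is at most $14\delta^{-1}\beta N^2(1+\log N)$, which is less than $\delta\beta n$ for large $n$.
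\end{proof}

\begin{lemma}\label{goodB}
Assume {\upshape(B)}. For each $K<\infty$, uniformly in $\omega$,
\[
P^\omega\Big(|\cR_n|\le\frac{Kn}{(\log n)^2}\Big)
\le\exp\set{-\Big(\frac{(\pi\log d)^2}{8}-o(1)\Big)\frac{n}{(\log n)^2}}.
\]
\end{lemma}

\begin{proof}
Let $\cA$ consist of all sets of size at most $N=Kn/(\log n)^2$, and take $\beta$ and $h$ from Lemma~\ref{GB}. Since $F_{A_k}(x_k)\le F_{A_\kappa}(x_k)$, that lemma bounds the supremum in \eqref{key} by $C\beta h^{3/2}N=o(\beta n)$. Let $\delta\downarrow0$.
\end{proof}

In case (C) we can afford a factor $C^N$, and so we may count ranges, after removing the effect of large degrees. Let $A\subset\omega$ be finite and connected with $o\in A$, and let $j_x$ be the number of children of $x$ in $A$. Define the \emph{pruned tree} $\omega[A]$ as follows: for each $x\in A$, delete children outside $A$, with their subtrees, until $k_x'=k_x\wedge(j_x+d)$ children remain. The offspring numbers of $\omega[A]$ still lie in $[d,D]$, and a vertex which had a child outside $A$ still has one.

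\begin{lemma}\label{goodC}
Assume {\upshape(C)}. Let $\mathcal B$ be a family of connected sets $A\subset\omega$ with $o\in A$ and $|A|\le N$, such that $\Lambda(A)\ge\Lambda_0$ in $\omega[A]$. Then
\[
P^\omega(\cR_n\in\mathcal B)\le C^Ne^{-\Lambda_0n}.
\]
The same holds with $Q^\omega$ and $\omega[A]^+$ in place of $P^\omega$ and $\omega[A]$.
\end{lemma}

\begin{proof}
The probability of a given step from $x$ in the original tree is at most $(k_x'+\lambda)/(k_x+\lambda)\le1$ times its probability in the pruned tree. A path with range $A$ makes at least $j_x$ steps from $x$. In the pruned tree $\mu(A)/\mu(o)\le CN$. By \eqref{spectral}, the probability of $\{\cR_n=A\}$ is thus at most
\[
CNe^{-\Lambda_0n}\prod_{x\in A}\Big(\frac{j_x+d+\lambda}{k_x}\Big)^{j_x}.
\]
There are at most $4^N$ shapes for $A$ as a rooted ordered tree. For a given shape, we sum over the choices of children, working from the leaves to the root. The vertex $x$ contributes at most
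\[
\sup_k\binom{k}{j_x}\Big(\frac{j_x+d+\lambda}{k}\Big)^{j_x}\le\frac{(j_x+d+\lambda)^{j_x}}{j_x!}\le e^{j_x+d+\lambda}.
\]
Since $\sum_xj_x<N$, the lemma follows.
\end{proof}

\section{Proofs of upper bounds}\label{S:UB}
When $d=1$, we still have to pay for the deep vertices. Fix $0<\delta<\min\{1/2,1-p_1\}$. Let $\widetilde\P$ be the law of the tree grown as follows. A deep vertex has one child with probability $1-\delta$, and $k\ge2$ children with probability $\delta p_k/(1-p_1)$. All other vertices use $\{p_k\}$.

Consider a connected set $A\ni o$ of size at most $N$, with prescribed offspring numbers. Let $i$ be the number of its deep vertices which have several children. Their sets of $r$ nearest ancestors are disjoint, so $i\le N/r$. The ratio of the $\P$- and $\widetilde\P$-probabilities of this configuration is
\[
\Big(\frac{p_1}{1-\delta}\Big)^{L(A)-i}\Big(\frac{1-p_1}{\delta}\Big)^{i}
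\le\Big(\frac{p_1}{1-\delta}\Big)^{L(A)}(p_1\delta)^{-N/r}.
\]
Let $U$ be an event determined by $X_0,\dots,X_n$ and the offspring numbers on $\cR_n$. Suppose that $\cR_n\subset\omega$, $|\cR_n|\le N$ and $L(\cR_n)\ge l$ on $U$. The quenched probability of a path depends only on the offspring numbers on its range, so
\begin{equation}\label{tilt}
\bP(U)\le\Big(\frac{p_1}{1-\delta}\Big)^{l}(p_1\delta)^{-N/r}\sup_\omega P^\omega(U).
\end{equation}
The same holds for $\bQ$ and $Q^\omega$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{quenched}]
In each case we verify \eqref{hypQ} and apply Lemma~\ref{reduction}.

In case (A), take $N=n^{2/5}$, $r=\lceil n^{1/5}\rceil$ and $j=2$. Split the event in \eqref{hypQ} according to the value $l$ of $L(\cR_n)$. By \eqref{tilt} and Lemmas~\ref{FKA} and~\ref{goodA}, its probability is at most
\begin{equation}\label{sumA}
(p_1\delta)^{-N/r}\sum_{0\le l\le N}\Big(\frac{p_1}{1-\delta}\Big)^l
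\exp\set{-\frac{(1-2\delta)\pi^2j^2n}{8((1+\delta)l+C_\delta r)^2}}.
\end{equation}
Both $r$ and $N/r$ are $o(n^{1/3})$, and
\begin{equation}\label{opt}
\min_{l>0}\set{l|\log p_1|+\frac{\pi^2j^2n}{8l^2}}=\frac32\Big|\frac{\pi j}{2}\log p_1\Big|^{2/3}n^{1/3}.
\end{equation}
Letting $n\to\infty$ and then $\delta\downarrow0$ gives \eqref{hypQ} with $\psi(n)=n^{1/3}$ and $\chi=\frac32|\pi\log p_1|^{2/3}$.

In case (B), take $\psi(n)=n/(\log n)^2$ and $\chi=(\pi\log d)^2/8$. Lemma~\ref{goodB} with $K=\chi/a$ gives \eqref{hypP}, and hence \eqref{hypQ}.

In case (C), take $M=n/\phi(n)$ and $N=\epsilon\phi(n)$. If $\epsilon$ is small, then $N\le W(M)$ by \eqref{balance}. Apply Lemma~\ref{FKC}(1) in the pruned trees, and then Lemma~\ref{goodC}. We obtain
\[
\bQ(H>n,\ |\cR_n|\le N)\le C^{\epsilon\phi(n)}e^{-c\phi(n)},
\]
with $c$ and $C$ independent of $\epsilon$. For small $\epsilon$, this is \eqref{hypQ} with $\psi=\phi$ and $\chi=a\epsilon$. Condition (R) is not needed here.
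\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{annealed}]
In case (A), the bound \eqref{sumA} with $j=1$ applies to $\bP(|\cR_n|\le N)$. By \eqref{opt}, we get \eqref{hypP} with $\chi=\frac32|\frac\pi2\log p_1|^{2/3}$. In case (B), we have already verified \eqref{hypP}. In case (C) with $d\ge2$, take $\psi(n)=n^{\log d/\log\lambda}$ and $N=\epsilon\psi(n)$, where $\epsilon\le1$. By Lemma~\ref{FKC}(2), we may use Lemma~\ref{goodC} with $\Lambda_0=c\psi(n)/n$. For small $\epsilon$, this gives \eqref{hypP} with $\chi=a\epsilon$. In these three cases, Lemma~\ref{reduction} completes the proof.

There remains $d=1<\lambda$. By \eqref{concl2} and Lemma~\ref{range}, it suffices to show that for each $K$ and $N=K\log n$,
\begin{equation}\label{poly}
\bP(|\cR_n|\le N)\le n^{\log p_1/\log\lambda+o(1)}.
\end{equation}
Let $A\ni o$ be connected with $|A|\le N$. Descend from $o$, always moving to a child $y$ which minimizes $|A\cap\omega_y|$, until $A$ is left. Let $\ell(A)$ be the number of vertices of $A$ on this path. In $\omega[A]$, the resistance from $x\in A$ to $A^c$ is at most $C(\lambda^{|x|}+\lambda^{\ell(A)})$. So a function $u$ vanishing off $A$ satisfies $\lambda^{-|x|}u(x)^2\le C\lambda^{\ell(A)}\cE(u)$, and \eqref{norms} gives $\Lambda(A)\ge c\lambda^{-\ell(A)}/N$. By Lemma~\ref{goodC}, the ranges with $\ell(A)\le(1-\delta)\log_\lambda n$ contribute at most $C^N\exp\{-cn^\delta/N\}$, which is negligible.

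On the other hand, $|A\cap\omega_y|$ is at least halved at each branching vertex of the path. So the path has at most $1+\log_2N$ such vertices. Take $r=\lceil\sqrt{\log n}\rceil$. For large $n$, each remaining range satisfies
\[
L(A)\ge\ell(A)-r(2+\log_2N)\ge(1-2\delta)\log_\lambda n .
\]
Since $N/r=o(\log n)$, applying \eqref{tilt} and letting $\delta\downarrow0$ proves \eqref{poly}.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{range}}
We use the branching structure of edge crossings, as in~\cite{KKS75}. Run $j$ conditionally independent walks from $o$ in the same tree $\omega^+$, each until it hits $o^-$. Let $Z$ be the number of vertices of $\omega$ visited by at least one of them. Let $\theta_j^h$ be the annealed expectation of $e^{aZ}$ on the event that all of them hit $o^-$ without visiting generation $h$. Thus $\theta_0^h=1$, and $\theta_j^0=0$ for $j\ge1$.

Generate the steps from $o$ by independent Poisson clocks, of rate $\lambda$ for $o^-$ and rate one for each child. The clock of $o^-$ rings for the $j$-th time at $\Gamma_j/\lambda$, where $\Gamma_j$ has the Gamma$(j,1)$ law. Given $\Gamma_j$, the numbers of excursions into the subtrees of the children are independent Poisson variables of mean $\Gamma_j/\lambda$. With $f(s)=\sum_kp_ks^k$, it follows that
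\begin{equation}\label{rec}
\theta_j^{h+1}=e^aE\bigg[f\Big(\sum_{i\ge0}e^{-\Gamma_j/\lambda}\frac{(\Gamma_j/\lambda)^i}{i!}\,\theta_i^h\Big)\bigg],\qquad j\ge1 .
\end{equation}

For $\epsilon,z\in(0,1)$, put
\[
m'=\frac{1-f(1-\epsilon)}{\epsilon},\qquad
\eta=\frac{\log(1+(1-z)/\lambda)}{\log(1/z)}\in(0,1).
\]
As $\epsilon\downarrow0$ and $z\uparrow1$, we have $m'\eta\to m/\lambda>1$. Fix $\epsilon$ and $z$ with $m'\eta>1$, and then $a>0$ with $e^a-1\le(m'\eta-1)\epsilon(1-z)$. We claim that
\begin{equation}\label{super}
\theta_j^h\le1-\epsilon(1-z^j)\qquad\text{for all }j,h\ge0 .
\end{equation}
This is clear if $h=0$ or $j=0$. Suppose it holds for $h$. Then the argument of $f$ in \eqref{rec} is at most $1-\epsilon Y$, where $Y=1-e^{-(1-z)\Gamma_j/\lambda}\in[0,1]$. By convexity, $f(1-\epsilon Y)\le1-m'\epsilon Y$. Moreover, $E[Y]=1-z^{\eta j}\ge\eta(1-z^j)$. So for $j\ge1$,
\[
\theta_j^{h+1}\le e^a\big(1-m'\eta\epsilon(1-z^j)\big)\le e^a-m'\eta\epsilon(1-z^j)\le1-\epsilon(1-z^j),
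\]
by the choice of $a$. This proves \eqref{super}. Taking $j=1$ and $h\to\infty$ yields
\[
\rho:=\bQ\big[e^{a|\cR_{H-1}|};H<\infty\big]\le1-\epsilon(1-z)<1 .
\]

Now run the walk under $\bP$ or $\bQ$. Start a trial when it first enters a vertex $x\in\omega\setminus\{o\}$. The trial fails if the walk later hits $x^-$. After a failure, start the next trial at the next new vertex of $\omega$. At the start of a trial, the subtree below the walk is unexplored. So, given the past, the trial has the law of the walk under $\bQ$ up to time $H$. If $Z'$ is the total number of vertices discovered in failed trials, the mean of $e^{aZ'}$ is therefore at most $\sum_{i\ge0}\rho^i<\infty$. Under $\bP$, and under $\bQ$ on $\{H=\infty\}$, the first trial which does not fail starts at $\tau_1$, so $|\cR_{\tau_1}|=Z'+2$. Since $\bQ(H=\infty)\ge1-\rho>0$, the lemma follows. \qed

\begin{thebibliography}{99}

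\bibitem{Aid10}
E.~Aid\'ekon, Large deviations for transient random walks in random environment on a Galton--Watson tree, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{46} (2010), 159--189.

\bibitem{BF96}
G.~Barnes and U.~Feige, Short random walks on graphs, \emph{SIAM J. Discrete Math.} \textbf{9} (1996), 19--28.

\bibitem{DFK18}
A.~Dembo, R.~Fukushima and N.~Kubota, Slowdown estimates for one-dimensional random walks in random environment with holding times, \emph{Electron. Commun. Probab.} \textbf{23} (2018), no.~89, 1--12.

\bibitem{DGPZ02}
A.~Dembo, N.~Gantert, Y.~Peres and O.~Zeitouni, Large deviations for random walks on Galton--Watson trees: averaging and uncertainty, \emph{Probab. Theory Related Fields} \textbf{122} (2002), 241--288.

\bibitem{Fri05}
L.~Friedlander, Extremal properties of eigenvalues for a metric graph, \emph{Ann. Inst. Fourier} \textbf{55} (2005), 199--211.

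\bibitem{HMT26}
M.~Heydenreich, P.~M\"uller and S.~Terveer, Return probability on Bienaym\'e--Galton--Watson trees and spectral asymptotics of sparse Erd\H{o}s--R\'enyi random graphs, arXiv:2603.00344.

\bibitem{KKS75}
H.~Kesten, M.~V.~Kozlov and F.~Spitzer, A limit law for random walk in a random environment, \emph{Compositio Math.} \textbf{30} (1975), 145--168.

\bibitem{LPP96}
R.~Lyons, R.~Pemantle and Y.~Peres, Biased random walks on Galton--Watson trees, \emph{Probab. Theory Related Fields} \textbf{106} (1996), 249--264.

\bibitem{MS25}
P.~M\"uller and J.~Stern, On the return probability of the simple random walk on Galton--Watson trees, arXiv:2402.01600.

\bibitem{Nag69}
A.~V.~Nagaev, Integral limit theorems taking large deviations into account when Cram\'er's condition does not hold.~I, \emph{Theory Probab. Appl.} \textbf{14} (1969), 51--64.

\bibitem{Pia98}
D.~Piau, Th\'eor\`eme central limite fonctionnel pour une marche au hasard en environnement al\'eatoire, \emph{Ann. Probab.} \textbf{26} (1998), 1016--1040.

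\bibitem{PP99}
A.~Pisztora and T.~Povel, Large deviation principle for random walk in a quenched random environment in the low speed regime, \emph{Ann. Probab.} \textbf{27} (1999), 1389--1413.

\bibitem{PPZ99}
A.~Pisztora, T.~Povel and O.~Zeitouni, Precise large deviation estimates for a one-dimensional random walk in a random environment, \emph{Probab. Theory Related Fields} \textbf{113} (1999), 191--219.

\bibitem{RSL77}
D.~J.~Rosenkrantz, R.~E.~Stearns and P.~M.~Lewis~II, An analysis of several heuristics for the traveling salesman problem, \emph{SIAM J. Comput.} \textbf{6} (1977), 563--581.

\end{thebibliography}

\end{document}
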